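\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pb}{\overline{\Pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\it Proof}: }
\def\QED{\hfill\vrule height 1.5ex width 1.4ex depth -.1ex \vskip16pt}

\begin{document}

\begin{center}
{\LARGE On L\'evy processes conditioned to stay above a curve.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.2in}

\noindent{\it Abstract}: {\footnotesize A real L\'evy process is started from $x>0$ and conditioned to stay above a continuous curve issued from the origin. We prove that its law converges as $x\downarrow0$ under either of two hypotheses. The first is a doubling property of the survival probability. It holds for every L\'evy process if the curve is convex and the horizon exponential, and the zero curve gives back the convergence theorem of Chaumont and Doney. The second bears on the positive jumps only and allows any curve. The increments converge in total variation, and an integral test decides whether the limit starts with a jump. Finally we show that convergence can fail, even if the constants in both hypotheses are allowed to grow arbitrarily slowly.}\\

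\noindent{\it Key words}: {\footnotesize Conditioned L\'evy process, moving boundary, entrance law, weak convergence, Harris inequality.}

\noindent{\it A.M.S. Classification}: {\footnotesize 60G51, 60G17, 60J50.}

\section{Introduction}

Let $\p_x^\uparrow$ be the law of a L\'evy process started from $x>0$ and conditioned to stay positive. Following work of Bertoin \cite{b3}, Chaumont \cite{c1} and Tanaka \cite{ta}, it was proved by Chaumont and Doney (\cite{cd}, Theorem 2, see also \cite{cd2}) that $\p_x^\uparrow$ has a limit as $x\downarrow0$. The convergence holds on the Skorokhod space if $0$ is regular upwards, and away from time $0$ otherwise. Their result has since been extended to meanders \cite{cd3} and bridges \cite{ub}, and the limit is known to depend continuously on the L\'evy process \cite{cd3,iv}. In all these works the boundary is constant. This is essential to the method, which cuts the path at its minimum and uses the fact that the law of what follows does not depend on the starting point.

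It is natural to ask whether the limit still exists when the process is conditioned to stay above a curve $f$ with $f(0)=0$. For Brownian motion, smooth curves can be handled by Girsanov's theorem, see \cite{ihs}, and H\"older curves of order $1/2$ by the potential theory of the heat equation, see \cite{ke}. For jump processes, boundary limits of ratios of harmonic functions are known in arbitrary open sets \cite{bkk,jk}, but under assumptions on the jump density and the Green function which exclude the space-time process. Work on L\'evy processes and moving boundaries, such as \cite{aks}, has mostly concerned survival probabilities at large times.

In the third section we prove convergence for general L\'evy processes and curves (Theorem \ref{main}). Write $G(t,x)$ for the probability that the process started from $x$ is above $f$ from time $t$ onwards. It suffices that $G(2t,2x)\le CG(t,x)$ for small $t$ and $x$. For $f=0$ this follows from the subadditivity on which \cite{cd} relies. It also holds for all convex curves and for many curves with no regularity at all. Alternatively, it suffices that the positive jumps account for a fixed proportion of the fluctuations at each small scale, and then $f$ is arbitrary. The convergence is stronger than in \cite{cd}, and we identify the initial law of the limit.

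One might expect that no hypothesis is needed, since there is only one way of approaching the origin. This is false. In Theorem \ref{counter} we construct a subordinator and an increasing curve, flat to all orders at $0$, for which the conditioned laws oscillate. In this example both hypotheses hold with the constant $C$ replaced by any prescribed function tending to infinity. So they are optimal as growth conditions, although we do not claim that they are necessary.

The proof makes no use of fluctuation theory. Two ideas are borrowed. The estimate of a harmonic function by an exit time multiplied by a jump integral, with the resulting dichotomy at a boundary point, comes from \cite{bkk,jk}. The use of Harris' inequality in first passage problems comes from \cite{ad,aks}.

\section{Notation and Preliminaries}

Let $X$ be a L\'evy process with Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. It may be killed at rate $q\ge0$, and we regard killing as a jump of size $+\infty$. Thus the state space is $(-\infty,\infty]$ and $\Pi(\{\infty\})=q$. Increments are read from the L\'evy--It\^o decomposition, so they remain defined after killing. We write $\p_{u,z}$ for the law of the process started from $z$ at time $u$, and $\p_x=\p_{0,x}$, $\p=\p_0$. For $x>0$ put
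\[
\pb(x)=\Pi((x,\infty]),\qquad H(x)=\frac{\sigma^2}{x^2}+\int\Big(1\wedge\frac{y^2}{x^2}\Big)\,\Pi(dy).
\]
The function $H$ is nonincreasing and $H(x)\le4H(2x)$.

Fix a horizon $T\in(0,\infty]$ and a continuous function $f:[0,\infty)\to\R$ with $f(0)=0$. Let $A_{u,s}$ be the event that $X_r\ge f(r)$ for all finite $r\in[u,s]$, and set
\[
G(t,x)=\p_x(A_{t,T}),\qquad F(x)=G(0,x),\qquad G(t)=G(t,0).
\]
Note that $G$ is nondecreasing in both variables. We always assume that $G(t)>0$ for $0<t<T$. This is automatic if $q>0$, and also if $T<\infty$ and $X$ is not a drift minus a subordinator.

We shall often use Harris' inequality: two bounded nondecreasing functionals of the path are positively correlated (\cite{ha}, see \cite{ad}, Section 2.2). It gives $F(x)\ge\p_x(A_{0,t})G(t)$, so $F(x)>0$ for $x>0$, and we may define
\[
\p_x^f=\p_x(\,\cdot\,|\,A_{0,T}).
\]
If $q>0$ and $T=\infty$, this is the process conditioned to stay above $f$ until an independent exponential time.

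Until the statement of Theorem \ref{main} we suppose that $\sigma>0$ or that $\Pi$ is infinite, so that $H(0+)=\infty$. The concentration inequality for infinitely divisible laws \cite{lc,es} gives, for small $x$ and all $t>0$,
\begin{equation}\label{conc}
\sup_{z\in\R}\p(z\le X_t\le z+x)\le C_0\,(tH(x))^{-1/2}.
\end{equation}
In particular the law $\pi_t$ of $X_t$ under $\p$ has no atom in $\R$.

Define
\[
K_{u,s}\phi(z)=\e_{u,z}(\phi(X_s);A_{u,s}),\qquad g_u(z)=g(u,z)=\p_{u,z}(A_{u,T}),
\]
so that $g_u=K_{u,s}g_s$ and $G(t)=\pi_t(g_t)$. Let $\M$ be the set of bounded, nonnegative, nondecreasing functions on $(-\infty,\infty]$ which are continuous at $\infty$. It is preserved by $K_{u,s}$ and it contains $g_u$. (If $T=\infty$ and $q=0$, continuity at $\infty$ follows from the zero-one law.) For $\phi\in\M$ and $y\in(0,\infty]$,
\begin{equation}\label{cont}
K_{u,s}\phi(z)\to K_{0,s}\phi(y)\quad\mbox{as }(u,z)\to(0,y).
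\end{equation}
Indeed, for small $v$, dropping the constraint before time $v$ makes a uniformly small error. What remains is $\e(K_{v,s}\phi(z+X_{v-u}))$, which is continuous in $(u,z)$ because a monotone function has countably many discontinuities. In particular $g(u,z)\to F(y)$.

For finite measures we write $\varrho\preceq\varrho'$ if $\varrho(\phi)\le\varrho'(\phi)$ for all $\phi\in\M$. An {\it entrance law} is a family $\eta=(\eta_u,0<u<T)$ of finite measures such that $\eta_s=\eta_uK_{u,s}$ for $u<s$. We associate with it
\[
|\eta|=\eta_u(g_u),\qquad m(u)=\eta_u(1),\qquad I(t)=\int_0^tm(u)\,du .
\]
The number $|\eta|$ does not depend on $u$, and $m$ is nonincreasing. Let $\CC$ be the cone of entrance laws {\it from the origin}, that is, those for which $\eta_u((\delta,\infty])\to0$ as $u\downarrow0$ for every $\delta>0$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[$1.$] Every entrance law satisfies $\eta_t\succeq m(t)\pi_t$. Hence $m(t)G(t)\le|\eta|$.
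\item[$2.$] Let $t_n\to0$ and let $\varrho_n$ be finite measures such that $\varrho_nK_{t_n,u}1$ is bounded in $n$ for each $u$. Then there is an entrance law $\eta$ such that, along a subsequence, $\varrho_nK_{t_n,u}\phi\to\eta_u(\phi)$ for all $u$ and all $\phi\in\M$.
\item[$3.$] Let $\eta\in\CC$ and let $\eta^*$ be an entrance law with $\eta^*_u\preceq\eta_u$ for all $u$. Then $\eta_u^*\le\eta_u$ for all $u$.
\item[$4.$] Two entrance laws $\eta,\eta'$ have a greatest common minorant $\eta\wedge\eta'$ among entrance laws.
\end{itemize}
\end{lemma}

\proof 1. The measure $\eta_u$ is carried by $[f(u),\infty]$. So for $\phi\in\M$ and $u<t$, Harris' inequality gives $\eta_t(\phi)\ge m(t)\,\e(\phi(f(u)+X_{t-u}))$. Let $u\downarrow0$.

2. As $[f(u),\infty]$ is compact, we can extract a subsequence along which $\varrho_nK_{t_n,u}$ converges weakly for all rational $u$. The Markov property and (\ref{conc}) show that the limit $\eta_u$ has no atom in $\R$, so the convergence holds on $\M$. Apply this to $K_{u,s}\phi$ to obtain the convergence at any time $s>u$, with limit $\eta_s=\eta_uK_{u,s}$.

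3. Clearly $\eta^*\in\CC$. Let $\phi\ge0$ be continuous on $[-\infty,\infty]$, and put $\psi_u(z)=\e_{u,z}(\phi(X_s-X_u);A_{u,s})$. Then $\psi_u\in\M$. If $w$ is the modulus of continuity of $\phi$, we have
\[
|\eta_s(\phi)-\eta_u(\psi_u)|\le w(\delta)m(s)+2\|\phi\|_\infty\,\eta_u(|z|>\delta).
\]
So $\eta_u(\psi_u)\to\eta_s(\phi)$ as $u\downarrow0$. The same holds for $\eta^*$, and hence $\eta_s^*(\phi)\le\eta_s(\phi)$.

4. The measures $(\eta_u\wedge\eta'_u)K_{u,s}$ decrease as $u\downarrow0$, and their limit has the required property.\QED

For $x>0$ consider the entrance law $\eta^x_u=\delta_xK_{0,u}/F(x)$. It has $|\eta^x|=1$, and $g_u\eta_u^x$ is the law of $X_u$ under $\p^f_x$. By Lemma \ref{basic}, its masses $m^x(u)$ are at most $1/G(u)$, and the family $(\eta^x)$ has limit points as $x\downarrow0$. We describe them next. Put
\[
\Lambda=\int_{(0,\infty]}F(y)\,\Pi(dy).
\]

\begin{lemma}\label{limit}
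Every limit point of $\eta^x$ as $x\downarrow0$ satisfies $|\eta|=1$ and can be written
\[
\eta=\eta^c+\theta\int_{(0,\infty]}F(y)\,\eta^y\,\Pi(dy),\qquad\eta^c\in\CC,\quad\theta\ge0.
\]
The second term vanishes unless
\begin{equation}\label{test}
0<\Lambda<\infty\qquad\mbox{and}\qquad\int_{0+}\frac{dt}{G(t)}=\infty .
\end{equation}
\end{lemma}

\proof We have $|\eta|=1$ because $g_u\in\M$. Let $\chi\ge0$ be smooth, zero on $(-\infty,\delta]$ and constant near $\infty$, and let $L$ be the generator of $X$. The function $L\chi$ is bounded and equals $\int\chi(z+y)\Pi(dy)$ for $z<\delta$. If $x<\delta$ and $f\le\delta$ on $[0,v]$, Dynkin's formula, stopped at the first passage below $f$, gives $\eta^x_v(\chi)=\int_0^v\eta_u^x(L\chi)\,du$.

Fix $\delta'<\delta$. By (\ref{cont}), for small $u$ we have $\eta^x_u(|z|>\delta')\le1/g(u,\delta')\le2/F(\delta')$. Hence, for small $v$,
\begin{equation}\label{dynkin}
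|\eta^x_v(\chi)-I^x(v)\Pi(\chi)|\le I^x(v)\sup_{|z|\le\delta'}|L\chi(z)-L\chi(0)|+\frac{4v\|L\chi\|_\infty}{F(\delta')}.
\end{equation}
If $\pb(0+)=0$, only the last term survives and $\eta\in\CC$.

Otherwise, take $\chi$ with $\Pi(\chi)>0$ and $\delta'$ small. Then (\ref{dynkin}) shows that $I^x(v)$ stays bounded as $x\downarrow0$. Along a further subsequence it converges for one value of $v$, hence for all. Put $\theta=\lim_{v\downarrow0}\lim_xI^x(v)$. Then (\ref{dynkin}) gives $\eta_v(\chi)\to\theta\Pi(\chi)$ as $v\downarrow0$, for every $\chi$ as above.

Let $\phi$ be the indicator of an interval $(z,z']$, and suppose that $\delta$ is not an atom of $\Pi$. By (\ref{cont}),
\[
\eta_s(\phi)\ge\lim_{v\downarrow0}\eta_v\big(1_{(\delta,\infty]}K_{v,s}\phi\big)=\theta\int_{(\delta,\infty]}K_{0,s}\phi(y)\,\Pi(dy).
\]
So the second term in the statement is dominated by $\eta$, and the difference $\eta^c$ is an entrance law. Fatou's lemma gives $\eta^c_v(\chi)\to0$, so $\eta^c\in\CC$. Finally $\theta\Lambda\le1$, and $\theta\le\int_0^vdt/G(t)$ for every $v>0$.\QED

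\section{The process conditioned to stay above a curve}

Our two hypotheses are the following, where $a>0$ and $C\ge1$ are constants:
\begin{itemize}
\item[(D)] $G(2t,2x)\le C\,G(t,x)$ for all $t,x\in[0,a]$;
\item[(J)] $H(x)\le C\,\pb(x)$ for all $x\in(0,a]$.
\end{itemize}
We may suppose that $2a<T$ and $qa\le1$. As $F(a)\le G(t,x)\le1$ for $x\ge a$, we may also suppose that (D) holds for all $x\ge0$.

In view of Lemma \ref{limit}, the main task is to show that $\CC$ contains at most one ray. We begin with a consequence of doubling in time: a shift of the starting point by the size of a typical fluctuation has a bounded effect.

\begin{lemma}\label{shift}
Suppose that $G(2t,y)\le CG(t,y)$ for all $t\le a$ and $y\ge0$. For every $\eps>0$ there is a constant $C'$ such that
\[
G(t,y+x)\le C'G(t,y)
\]
whenever $y\ge0$, $t\le a$, $x$ is small and $tH(x)\ge\eps$.
\end{lemma}

\proof Fix $s>0$, $r\in\R$ and a starting point $z\ge0$. Let $\xi_i$ be the indicator that the increment of $X$ over $((i-1)s,is]$ is at most $r$. Let $\bar\xi_n$ be the average of $\xi_1,\dots,\xi_n$. Choose $p\ge2$ with $C^{1/p}<\sqrt2$. For $ns\le2a$ put
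\[
\mu_n=\p_z(\,\cdot\,|\,A_{ns,T}),\qquad e_n=\|\bar\xi_n-\p(X_s\le r)\|_{L^p(\mu_n)}.
\]
The variables $\xi_1,\dots,\xi_n$ are exchangeable under $\mu_n$.

Suppose $ns\le a$. Then $\mu_n\le C\mu_{2n}$. Under $\mu_{2n}$, the law of
\[
\bar\xi_n-\bar\xi_{2n}=\frac1{2n}\sum_{i\le n}(\xi_i-\xi_{n+i})
\]
is unchanged if the terms are given independent random signs. Khintchine's inequality therefore yields $e_n\le C^{1/p}(e_{2n}+B_pn^{-1/2})$. If instead $a<ns\le2a$, then $\mu_n\le\p_z/G(a)$, so $e_n\le B_pG(a)^{-1/p}n^{-1/2}$. By downward induction $e_n\le Bn^{-1/2}$, where $B$ does not depend on $n,s,r,z$. Fix a power of two $n\ge64B^2$. Then
\begin{equation}\label{near}
|\mu_n(\xi_1)-\p(X_s\le r)|\le1/8 .
\end{equation}

Now take $s=Mt$, where $M$ is a power of two with $C_0(M\eps)^{-1/2}\le1/4$. If $ns>a$, then $G(t,y)\ge G(a/(nM))$ and there is nothing to prove. Otherwise choose $r$ with $\p(X_s\le r)=1/4$. By (\ref{conc}), $\p(X_s>r+x)\ge1/2$. Put $\psi=\p_{s,y+x+r}(A_{ns,T})$. Using (\ref{near}) with $z=y+x$, and the Markov property at time $s$, we get
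\[
\tfrac18G(ns,y+x)\le\tfrac14\psi,\qquad G(ns,y)\ge\tfrac12\psi .
\]
Hence $G(t,y+x)\le4G(ns,y)\le4C^{\log_2(nM)}G(t,y)$.\QED

From now on assume (D) or (J). For $b>0$ put
\[
\Lambda^+_b=\int_{(8b,\infty]}F(2y)\,\Pi(dy),\qquad\Lambda_b^-=\int_{(8b,\infty]}F(y/4)\,\Pi(dy).
\]
There is a constant $C_1\ge1$ such that, for small $b$,
\begin{equation}\label{av}
\Lambda_b^+\le C_1\Lambda_b^-.
\end{equation}
Under (D) this is clear. Under (J) we have $\pb(x)\le64C\,\pb(8x)$ for $8x\le a$. It then suffices to replace $F$ by the comparable function $F(\,\cdot\wedge a/4)$ and to write both sides as integrals of $\pb$ against this nondecreasing function.

Fix $\eps=\min\{1/(12C_1),1/(2C)\}$. For $b>0$ write $X_s-X_0$ as the sum of a drift $d_bs$, a martingale $M^b_s$ with jumps bounded by $b$, and the jumps of modulus greater than $b$. Set
\[
t_b=\frac{\eps}{H(b)}\wedge\inf\{s:f(s)\ge d_bs+b\}.
\]
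Then $t_b>0$, and $t_b\to0$ as $b\downarrow0$. When $b$ is fixed, we write $t=t_b$, $\hat X_s=X_s-d_bs$ and $\hat g(u,z)=g(u,d_bu+z)$. Kolmogorov's inequality gives, as in \cite{pr},
\begin{equation}\label{tube}
\p\Big(\sup_{s\le t}|\hat X_s|>b\Big)\le tH(b)\le\eps.
\end{equation}
A path with $\hat X\ge b$ is above $f$ up to time $t$. Starting from $z^++2b$, we deduce that
\begin{equation}\label{comp}
\hat g(u,z)\le2F(z^++2b),\qquad u\le t .
\end{equation}

\begin{lemma}\label{scale}
Under {\rm(D)}, the ratio $G(t_b)/F(b)$ is bounded away from $0$ and $\infty$ as $b\downarrow0$.
\end{lemma}

\proof By Harris' inequality and (\ref{tube}), $G(t)\le2F(2b)\le2CF(b)$.

For the lower bound let $x=\delta b$, where $\delta\le1/4$ will be chosen in terms of $C$. By (D), $F(b)$ is at most a constant times $F(x)$, and $F(x)\le G(t,x)$. So it suffices to bound $G(t,x)/G(t)$. If $tH(x)\ge\eps$, this is done by Lemma \ref{shift}.

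Suppose then that $tH(x)<\eps$. This forces $f(t)=d_bt+b$, so that $\hat X_t\ge b$ on $A_{t,T}$. Let $N$ be the number of jumps greater than $x$ in $[0,t]$. We have $|d_b-d_x|t\le btH(x)\le b/4$. Hence, under $\p_x$ and on $\{N=0\}$, $\hat X_t\le b/2+M^x_t$. Also $\e(\exp(M_t^x/x))\le e^{tH(x)}\le e$. Splitting according to $\hat X_t\in[jb,(j+1)b)$ and using (\ref{comp}) and (D), we obtain
\[
\p_x(N=0,A_{t,T})\le\sum_{j\ge1}e^{1-j/(2\delta)}\,2C\Big(\frac{j+3}\delta\Big)^{\log_2C}F(x)\le\tfrac12G(t,x),
\]
provided $\delta$ is small enough.

Put $\Gamma=t\int_{y>x}G(t,y)\Pi(dy)$. The Mecke formula for the Poisson measure of jumps now gives
\[
G(t,x)\le2\,\e_x(N;A_{t,T})=2t\int_{y>x}G(t,x+y)\,\Pi(dy)\le2C\Gamma .
\]
On the other hand $1\ge N-N(N-1)/2$, and $G(t,y+y')\le C(G(t,y)+G(t,y'))$. Therefore
\[
G(t)\ge\Gamma-\frac{t^2}2\iint_{y,y'>x}G(t,y+y')\,\Pi(dy)\Pi(dy')\ge\big(1-Ct\pb(x)\big)\Gamma\ge\Gamma/2,
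\]
which ends the proof.\QED

Let $\kappa_b$ be the image of the restriction of $\Pi$ to $(8b,\infty]$ under $y\mapsto d_bt_b+y/2$, and put $k_b=\kappa_b(g_{t_b})$. The next lemma says that an entrance law from the origin always contains a fixed share of one of two measures which do not depend on it, namely $\pi_{t_b}/G(t_b)$ and $\kappa_b/k_b$.

\begin{lemma}\label{two}
There is a constant $c>0$ such that, for small $b$ and every $\eta\in\CC$ with $|\eta|=1$,
\begin{equation}\label{lower}
\eta_{t_b}\succeq\tfrac1{20}I(t_b)\,\kappa_b
\end{equation}
and
\begin{equation}\label{alt}
I(t_b)k_b\ge c\qquad\mbox{or}\qquad m(t_b)G(t_b)\ge c .
\end{equation}
Under {\rm(J)} the first alternative always holds. Moreover $k_b\le2\Lambda$.
\end{lemma}

\proof The bound $k_b\le2\Lambda$ follows from (\ref{comp}). We first show that
\begin{equation}\label{kb}
k_b\ge\Lambda_b^+/(2C_1).
\end{equation}
Start the process from $y/4$, where $y>8b$, and stop it at time $t$ or when $\hat X$ first exceeds $y/4+b$. By (\ref{tube}) the second case has probability at most $\eps$. In that case, distinguish whether or not the last jump $y'$ exceeds $8b$. The compensation formula and (\ref{comp}) give
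\[
F(y/4)\le\hat g(t,y/2)+2\eps F(2y)+2t\int_{y'>8b}F(2(y\vee y'))\,\Pi(dy').
\]
Integrating in $y$ yields $\Lambda_b^-\le k_b+6\eps\Lambda_b^+$, and (\ref{kb}) follows from (\ref{av}).

Now let $Q$ be the measure under which the L\'evy process is started at a small time $v$ from $\eta_v$, restricted to $\{|\hat X_v|\le b/4\}$. The mass discarded is $o(1)$ as $v\downarrow0$. Let $S$ be the first time that $\hat X>4b$. From there the path stays above $f$ until time $t$ with probability at least $1/2$, so
\begin{equation}\label{mass}
Q(A_{v,S\wedge t})\le2m(t).
\end{equation}

To prove (\ref{lower}), put
\[
J=\int_v^tQ(A_{v,u},\,S>u,\,\hat X_u\ge-2b)\,du .
\]
A jump $y>8b$ made from such a position occurs at time $S$. With probability at least $1/2$, $\hat X$ then stays above $y-3b\ge y/2$ until time $t$. The compensation formula gives $\eta_t\succeq\frac12J\kappa_b$. By Harris' inequality and (\ref{tube}), $Q(A_{v,u},\hat X_u<-2b)\le\eps m(u)$. Together with (\ref{mass}), this shows that
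\[
J\ge(1-\eps)\int_v^tm(u)\,du-2tm(t)-o(1).
\]
Hence $\eta_t(\phi)\ge(I(t)/4-tm(t))\kappa_b(\phi)$ for $\phi\in\M$.

The same jump argument for the free process started from $0$, where $J\ge(1-\eps)t$, gives $\pi_t\succeq\frac t4\kappa_b$. So Lemma \ref{basic} yields $4\eta_t(\phi)\ge tm(t)\kappa_b(\phi)$. Adding the two inequalities proves (\ref{lower}).

To prove (\ref{alt}), we use the strong Markov property in the form
\[
1-o(1)=Q\big(\hat g(S\wedge t,\hat X_{S\wedge t});A_{v,S\wedge t}\big).
\]
Either $\hat X_{S\wedge t}\le12b$, or the path makes a jump greater than $8b$ at time $S\le t$. By (\ref{comp}) and the compensation formula,
\begin{equation}\label{upper}
1-o(1)\le2F(14b)\,Q(A_{v,S\wedge t})+2I(t)\Lambda_b^+ .
\end{equation}
Under (D), we conclude by (\ref{mass}), (\ref{kb}) and Lemma \ref{scale}.

Under (J), let $S$ be instead the first time that $\hat X>b/2$. Inequality (\ref{upper}) remains valid. Take a fixed smooth function $\chi\ge0$ which equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty]$. The generator of $\hat X$, applied to $\chi(\cdot/b)$, is bounded by $BH(b)$ for an absolute constant $B$. So Dynkin's formula gives $Q(A_{v,S},S\le t)\le BH(b)I(t)$.

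If $t<\eps/H(b)$, then $f(t)=d_bt+b$, and $A_{v,t}\cap\{S>t\}$ is empty. If $t=\eps/H(b)$, this event has measure at most $m(t)\le I(t)/t=H(b)I(t)/\eps$. Finally
\[
H(b)F(14b)\le64C\,\pb(8b)F(14b)\le64C\Lambda_b^+ .
\]
So (\ref{upper}) and (\ref{kb}) give $I(t)k_b\ge c$.\QED

\begin{proposition}\label{unique}
Under {\rm(D)} or {\rm(J)}, there is at most one $\eta\in\CC$ with $|\eta|=1$. If $(\ref{test})$ holds, there is none.
\end{proposition}

\proof Write $t_n,\kappa_n,k_n$ for the objects attached to $b=2^{-n}$. Say that $n$ is {\it local} for $\eta$ if $m(t_n)G(t_n)\ge c$. Under (D), Lemma \ref{scale} shows that $G(t_n)/G(t_{n+1})$ is bounded away from $0$ and $\infty$. Since $m$ and $G$ are monotone, it follows that under (D),
\begin{equation}\label{always}
\mbox{if all large $n$ are local for $\eta$, then }\ \liminf_{t\downarrow0}m(t)G(t)>0 .
\end{equation}

Let $\eta,\eta'\in\CC$ with $|\eta|=|\eta'|=1$. We claim that there are times $s_n\to0$ and measures $\varrho_n$ such that, along a subsequence,
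\begin{equation}\label{common}
\varrho_n\preceq\eta_{s_n},\qquad\varrho_n\preceq\eta'_{s_n},\qquad\inf_n\varrho_n(g_{s_n})>0 .
\end{equation}
If $(I(t_n)\wedge I'(t_n))k_n$ does not tend to $0$, then by (\ref{lower}) we can take $s_n=t_n$ and $\varrho_n=\frac1{20}(I(t_n)\wedge I'(t_n))\kappa_n$. This covers (J).

Suppose now that this quantity tends to $0$. Then (D) holds, and by (\ref{alt}) every large $n$ is local for $\eta$ or for $\eta'$. If, for infinitely many $n$, the index $n$ is local for one of them and $n+1$ for the other, take $s_n=t_n\wedge t_{n+1}$ and $\varrho_n=(m(s_n)\wedge m'(s_n))\pi_{s_n}$. Then (\ref{common}) follows from Lemmas \ref{basic} and \ref{scale}.

In the remaining case, all large $n$ are local for one of them, say $\eta$, and not for $\eta'$. Then $I'(t_n)k_n\ge c$. But $m'\le1/G$, so (\ref{always}) shows that $m\ge c'm'$ near $0$ for some $c'>0$. Hence $I(t_n)k_n\ge cc'$, contrary to our assumption. This proves the claim.

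By (\ref{common}) and parts 2 and 3 of Lemma \ref{basic}, $\eta$ and $\eta'$ have a nonzero common minorant. Thus any two nonzero elements of $\CC$ have one. But $\eta-\eta\wedge\eta'$ and $\eta'-\eta\wedge\eta'$ have none, and they have the same norm. So both vanish, and $\eta=\eta'$.

Finally, suppose that (\ref{test}) holds and that such an $\eta$ exists. Since $\kappa_n\ne0$ for large $n$, (\ref{lower}) shows that $I$ is finite. Hence $I(t_n)k_n\le2\Lambda I(t_n)\to0$. By Lemma \ref{two}, (J) fails and all large $n$ are local. Then (\ref{always}) gives $\int_{0+}dt/G(t)<\infty$, a contradiction.\QED

We now come to the convergence theorem, in which $X$ is again an arbitrary L\'evy process. We use the convention $\infty-\infty=0$.

\begin{theorem}\label{main}
Assume {\rm(D)} or {\rm(J)}. There is a probability measure $\p^f$ on c\`adl\`ag paths with the following property. For every $u\in(0,T)$, one can couple processes $X^x$ and $X^0$ with laws $\p_x^f$ and $\p^f$ so that, with probability tending to $1$ as $x\downarrow0$,
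\[
X^x_s=X^0_s+\Delta_x\quad\mbox{for all }s\in[u,T],
\]
where the real random variable $\Delta_x$ tends to $0$ in probability.
\begin{itemize}
\item[$1.$] If $(\ref{test})$ holds, the limit starts with a jump:
\[
\p^f=\frac1\Lambda\int_{(0,\infty]}F(y)\,\p_y^f\;\Pi(dy).
\]
\item[$2.$] If $(\ref{test})$ fails, then $X_0=0$, $\p^f$-a.s., and there is a coupling for which $\sup_{s\le T}|X^x_s-X^0_s|\to0$ in probability. In particular $\p_x^f$ converges to $\p^f$ on the Skorokhod space.
\end{itemize}
\end{theorem}

\proof Suppose first that $\sigma>0$ or that $\Pi$ is infinite. By Lemma \ref{limit} and Proposition \ref{unique}, $\eta^x$ has a single limit point $\eta$. It equals $\Lambda^{-1}\int F(y)\eta^y\Pi(dy)$ if (\ref{test}) holds, and it belongs to $\CC$ otherwise. The probability measures $\int\eta_u(dz)\p_{u,z}(\,\cdot\,;A_{u,T})$ are consistent, and they define $\p^f$ on the time interval $(0,T]$. Part 1 follows.

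We check that no mass escapes to $\infty$. If $q=0$, then $\eta_u(\{\infty\})=0$ in both cases. If $q>0$, choose $r\ge1$ with $g(v,r)\ge1/2$ for all $v\le u$, and let $x<r$. Under $\p_x$, the probability of exceeding $r$ by time $u$, without having passed below $f$, is at most $2F(x)$. Also $q\int_0^u\p_x(A_{0,v},X_v<\infty)\,dv\le F(x)$. Let $Y$ be the supremum on $[0,u]$ of the unkilled process started from $0$. Stopping at the first passage above $r$, we get
\begin{equation}\label{ui}
\int_\R\phi\,d\eta^x_u\le2\,\e(\phi(r+1+Y))+\frac1q\int_{(1,\infty)}\e(\phi(r+y+Y))\,\Pi(dy)
\end{equation}
for every nondecreasing $\phi$ which vanishes on $(-\infty,r]$. So in all cases $\eta_u^x\to\eta_u$ weakly, with $\infty$ treated as an isolated point.

Let $W=(W_s,\,s\ge u)$ be the process of increments after time $u$, and put $R=\sup_{u\le s\le T}(f(s)-W_s)$. Under $\p_x^f$, the pair $(X_u,W)$ has law $1_{\{z\ge R\}}\,\eta_u^x(dz)\,\p(dW)$. So $W$ has density $\eta_u^x([R,\infty])$, which converges boundedly to $\eta_u([R,\infty])$. Hence the law of $W$ converges in total variation. Moreover the conditional law of $X_u$ given $W$ converges weakly. We obtain the required coupling by taking a maximal coupling of the increments, and then the quantile coupling of these conditional laws.

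For part 2, fix $\delta>0$ and apply the strong Markov property at the first passage above $2\delta$. By Harris' inequality, for all $u$ small enough in terms of $\delta$,
\[
\p^f_x\Big(\sup_{s\le u}X_s>2\delta\Big)\le2\,\p_x^f(X_u>\delta)\le2\,\eta^x_u((\delta,\infty]).
\]
The same holds for $\p^f$ and $\eta$. Since $\eta\in\CC$ and the paths lie above $f$, we have $X_{0+}=0$, $\p^f$-a.s. The uniform convergence follows on letting $u$ tend to $0$ slowly with $x$.

It remains to treat a compound Poisson process with drift $d$, for which no hypothesis is needed. Note that the event $\{x+X\ge f\mbox{ on }[0,T]\}$ decreases to $\{X\ge f\mbox{ on }[0,T]\}$ as $x\downarrow0$. If $f(s)\le ds$ near $0$, then $F(0)>0$, so (\ref{test}) fails, and the law of $X-x$ under $\p^f_x$ converges in total variation.

Otherwise there are arbitrarily small $t$ with $f(t)>dt$. For these, $0<G(t)\le t\pb(0+)$, and (\ref{test}) follows. The time $\tau_x=\inf\{s:f(s)>x+ds\}$ tends to $0$. Survival requires an upward jump before $\tau_x$, and two jumps before $\tau_x$ have probability $O(\tau_x^2)$. Condition on the size of a single jump and use dominated convergence. We find that the law of $(X_s-x,\,s\ge u)$ under $\tau_x^{-1}\p_x(\,\cdot\,;A_{0,T})$ converges in total variation to the law of $(X_s,\,s\ge u)$ under $\int_{y>0}\p_y(\,\cdot\,;A_{0,T})\Pi(dy)$.\QED

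For $f=0$ and processes with no negative jumps, the initial law in part 1 corresponds to the one found by Chaumont \cite{ch}. Here are some cases in which the hypotheses can be checked.

\begin{corollary}\label{cases}
The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{itemize}
\item[$1.$] $X$ is arbitrary, $f$ is convex and $T=\infty$.
\item[$2.$] $\liminf_{t\downarrow0}\p(A_{t,2t})>0$. This includes every $X$ with $\sigma>0$ and every $f$ with $\limsup_{t\downarrow0}f(t)/\sqrt t<\infty$.
\item[$3.$] $X$ is a stable process with positive jumps, with any drift, and $f$ is arbitrary.
\end{itemize}
\end{corollary}

\proof 1. Put $F_u(z)=g(u,f(u)+z)$. By convexity, $F_u$ is nonincreasing in $u$. Start at distance $z+z'$ above the curve, and stop when the distance first falls below $z'$. This gives $F_u(z+z')\le F_u(z)+F_u(z')$ for $z,z'\ge0$, and the inequality is trivial if $z$ or $z'$ is negative. Let $Z,Z'$ be independent copies of $x+X_t-f(t)$ under $\p$. Since $f(2t)\ge2f(t)$,
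\[
G(2t,2x)\le\e(F_t(Z+Z'))\le2G(t,x),
\]
which is (D).

2. We may assume that $H(0+)=\infty$. Suppose that $\p(A_{t,2t})\ge c_0>0$ for $t\le a$. Harris' inequality gives $G(2t,y)\le G(t,y)/c_0$ for all $y\ge0$. For small $x$ put $s=c_0/(8H(x))$. With probability at least $1-c_0/2$ under $\p$, we have $|X_u-d_xu|\le x/2$ for all $u\le s$. Since $\p(X_u\ge f(u))\ge c_0$, it follows that $f(u)\le d_xu+x/2$ on $[0,s]$. Hence $\p_x(A_{0,s})\ge1/2$, and $G(s,x)\le2F(x)$. By Lemma \ref{shift},
\[
G(t,2x)\le C'G(t\vee s,x)\le2C'G(t,x),
\]
so (D) holds. When $\sigma>0$, the process $t^{-1/2}X_{t\,\cdot}$ converges to a Brownian motion as $t\downarrow0$, which gives the example.

3. Here (J) holds.\QED

\begin{rem}{\rm
The convergence of $\p_x^\uparrow$ is the case $f=0$ of part 1. Indeed, kill $X$ at rate $1$, and let $h$ be the subadditive excessive function of \cite{cd}. Before killing, $\p_x^\uparrow$ has density
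\[
\frac{F(x)}{h(x)}\,e^u\,\frac{h(X_u)}{F(X_u)}
\]
with respect to $\p_x^f$ at time $u$. As $h$ is excessive and subadditive, $\int_{(1,\infty)}h\,d\Pi$ and $\e(h(Y))$ are finite. So the last factor is uniformly integrable by (\ref{ui}). For the unkilled process and its first passage time $\tau$ below $0$, we have $h(x)=\e_x(h(X_u);\tau>u)+\beta\,\e_x(\tau\wedge u)$ for a constant $\beta\ge0$ (\cite{cd}, proof of Lemma 1, and \cite{cd2}). Divided by $F(x)$, both terms converge by Theorem \ref{main}. So $h(x)/F(x)$ converges, and the limit is positive because $F$ is at most a multiple of $h$. Thus the convergence in Theorem \ref{main} passes to $\p_x^\uparrow$ on compact time intervals.}
\end{rem}

Our last result shows that the constant $C$ in (D) and (J) cannot be replaced by any function which tends to infinity.

\begin{theorem}\label{counter}
Let $T=1$, and let $\omega:(0,1]\to[1,\infty)$ satisfy $\omega(x)\to\infty$ as $x\downarrow0$. There exist a driftless subordinator $X$ and a continuous nondecreasing function $f$, with $f(t)=o(t^n)$ as $t\downarrow0$ for every $n$, such that
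\[
G(2t,2x)\le\omega(x)\,G(t,x)\qquad\mbox{and}\qquad H(x)\le\omega(x)\,\pb(x)
\]
for all small $x>0$ and all $t\in[0,1/2]$, while the law of $X_1$ under $\p_x^f$ has no limit as $x\downarrow0$.
\end{theorem}

\proof We may assume that $\omega$ is nonincreasing. Call $(\Pi,f)$ {\it elementary} if $\Pi$ is a nonzero finite measure on $(0,1]$, and $f$ is continuous, nondecreasing and zero near $0$. For the corresponding compound Poisson process and $\Psi\in\{1,\Phi\}$, where $\Phi=X_1\wedge1$, put $F^\Psi(x)=\e_x(\Psi;A_{0,1})$. These functions are right-continuous, and $F(0)>0$. Define
\[
\alpha=F^\Phi(0)/F(0),\qquad\beta=\Pi(F^\Phi)/\Pi(F).
\]
These are the conditional means of $\Phi$ when the process starts from $0$ and when it starts with a jump. We first show that a small perturbation exchanges $\alpha$ and $\beta$, up to an arbitrarily small error.

Let $k$ be a large integer and $t=\sqrt k/k!$. Let $\rho$ be continuous and nondecreasing, equal to $0$ on $[0,(1-1/k)t]$ and to $k$ on $[t,1]$. For small $y>0$ consider the elementary pair
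\[
\Pi'=\Pi+t^{-1}\delta_y,\qquad f'=f\vee y\rho .
\]
Its process is $X+yN$, where $N$ is an independent Poisson process of rate $1/t$. For $j=0,1$ let $\tau_j=\inf\{s:j+N_s<\rho(s)\}$ and $p_j=\p(\tau_j=\infty)$. When $\tau_j$ is finite, it lies in $[(1-1/k)t,t]$. We have
\[
\p(N_{(1-1/k)t}\ge k-j)\le p_j\le\p(N_t\ge k-j),
\]
so $p_j$ is of order $1/(k-j)!$. Consequently
\begin{equation}\label{orders}
p_0/t\to0\qquad\mbox{and}\qquad p_1/t\to\infty\qquad\mbox{as }k\to\infty .
\end{equation}

Let $S$ be the first jump time of $X$. As $y\downarrow0$, the indicator of the event that $jy+X+yN$ stays above $f'$ converges a.s. to that of $A_{0,1}\cap\{S\le\tau_j\}$. For large $k$, $f$ vanishes on $[0,t]$. Conditioning on $\tau_j$, we get
\[
\lim_{y\downarrow0}F'^{\,\Psi}(jy)=p_jF^\Psi(0)+t\big(\Pi(F^\Psi)+o(1)\big),
\]
where $o(1)$ refers to $k\to\infty$. Also $F'^{\,\Psi}(z)\to F^\Psi(z)$ as $y\downarrow0$ for fixed $z>0$, and
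\[
\Pi'(F'^{\,\Psi})=t^{-1}F'^{\,\Psi}(y)+\Pi(F'^{\,\Psi}).
\]
Let $y\downarrow0$ and then $k\to\infty$. By (\ref{orders}), $\alpha'\to\beta$ and $\beta'\to\alpha$. Note also that $F'(0)\ge p_0F(0)$, whatever the value of $y$.

Start from $\Pi_0=\frac1{10}\delta_1$ and $f_0=0$, for which $\alpha_0<1/10$ and $\beta_0=1$. Iterate the perturbation, with parameters $k_n,t_n,\rho_n,y_n$ and errors at most $2^{-n}/10$ at step $n\ge1$. We obtain elementary pairs $(\Pi_n,f_n)$ such that $\alpha_n\le1/5$ for even $n$ and $\alpha_n\ge9/10$ for odd $n$. After step $n$, choose $x_n\in(0,2^{-n})$ such that
\[
F_n^\Psi(2x_n)\le F_n^\Psi(0)+F_n(0)/n,\qquad\Psi\in\{1,\Phi\}.
\]
At step $n$ we take $k_n$ so large that $t_n\le2^{-n}$. Once $k_n$ is fixed, $y_n$ may be taken as small as we wish. So we can require that the sequence $k_ny_n$ decreases, and that
\begin{itemize}
\item[(a)] $k_ny_n\le x_i$ and $y_n/t_n\le2^{-n}x_iF_i(0)/i$ for $1\le i<n$;
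\item[(b)] $k_ny_n\le t_n^n$ and $\omega(k_ny_n)F_n(0)\ge1$;
\item[(c)] $t_n^{-1}(1\wedge y_n^2/x^2)\le2^{-n}\omega(x)$ for all $x\in(0,1]$.
\end{itemize}

Let $\Pi$ and $f$ be the increasing limits of $\Pi_n$ and $f_n$. By (a), $\Pi$ is the L\'evy measure of a subordinator. By (b), $f$ is continuous and flat to all orders at $0$. By (c), $H\le2\omega$, and since $\pb(0+)=\infty$ the second inequality of the theorem follows.

If $k_{n+1}y_{n+1}\le x\le k_ny_n$, the parts of $f$ added after step $n$ lie below $x$. So $F(x)\ge F_n(0)\ge1/\omega(x)$. Hence $G(2t,2x)\le1\le\omega(x)G(t,x)$, which is the first inequality.

Finally, start from $x_n$. By (a), the parts of $f$ added after step $n$ again lie below the starting point. By (a) and Markov's inequality, the jumps added after step $n$ sum to more than $x_n$ on $[0,1]$ with probability at most $F_n(0)/n$. Therefore
\[
F_n^\Psi(0)\le F^\Psi(x_n)\le F_n^\Psi(2x_n)+F_n(0)/n\le F_n^\Psi(0)+2F_n(0)/n .
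\]
It follows that $\e^f_{x_n}(X_1\wedge1)-\alpha_n\to0$, and the sequence $(\alpha_n)$ has no limit.\QED

We do not know whether the doubling of $F$ alone, which is the case $t=0$ of (D), is sufficient for Theorem \ref{main}.

\end{document}
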